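\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\err}{err}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\title{Classification under Massart noise\\ with an unknown monotone link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Massart generalized linear model, a binary response differs from $\sign(\alpha_0^TX)$ with a probability that is at most $(1-\sigma(|\alpha_0^TX|))/2$ and is otherwise arbitrary. The goal is to classify, in polynomial time, with an error that exceeds the mean of this bound by at most $\eps$. Under a margin $\gamma$, the best earlier method needs about $\gamma^{-2}\eps^{-4}$ observations and must be given the monotone link $\sigma$. We show that $O(\gamma^{-2}\eps^{-2}\log(1/\eps))$ observations suffice, even if the link is unknown and discontinuous. This is optimal up to the logarithm, and the classifier can be taken to be a halfspace. The same sample size suffices under misspecification. These results answer three questions of Chandrasekaran, Kontonis, Stavropoulos and Tian. They follow from mistake bounds that hold for covariates chosen sequentially by an adversary. We also give a polynomial time method whose sample size is nearly linear in the dimension and logarithmic in $1/\gamma$.
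\end{abstract}

\section{Introduction}

\subsection{The generalized linear model and Massart noise}

A response $Y\in\{-1,1\}$ is commonly related to a covariate $X\in\RR^d$ by the generalized linear model
\begin{equation}\label{eq:glm}
E(Y|X)=\sigma(\alpha_0^TX),
\end{equation}
where $\alpha_0$ is a unit vector and the link $\sigma$ is odd and non-decreasing. Logit and probit regression are the usual examples. The best classifier is then the halfspace $\sign(\alpha_0^Tx)$, where we put $\sign(0)=1$. The model specifies exactly how often this classifier is wrong at each $x$, and methods that rely on this specification can fail when some labels are more reliable than it predicts.

The noise model of \citet{MN06} only assumes that the halfspace is wrong with probability at most $\eta<1/2$ at each $x$. No assumption is made on the distribution of $X$. There is strong evidence that the error of the true halfspace cannot be approached in polynomial time, see \citet{DK22} and \citet{NT22}. However, \citet{DGT19} showed that the error $\eta+\eps$ can be reached. Suppose that $\|X\|\le1$ and that there is a margin $\gamma$, meaning that $|\alpha_0^TX|\ge\gamma$ almost surely. Then $\tilde O(\gamma^{-2}\eps^{-2})$ observations suffice, as proved independently by \citet{DZ24} and \citet{CKST24}. Here and below, $\tilde O$ hides logarithmic factors. The problem without a margin is studied by \citet{DKT21}, and a sequential version with a margin by \citet{DKTZ24}.

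\subsection{The Massart generalized linear model}

A constant bound $\eta$ is of no use when the labels close to the boundary are nearly pure noise, as they are in logistic regression. \citet{CKMY20} therefore introduced a common extension of the two models, in which
\begin{equation}\label{eq:mglm}
P\big(Y\ne\sign(\alpha_0^TX)\,\big|\,X\big)\le\frac{1-\sigma(|\alpha_0^TX|)}2+\zeta .
\end{equation}
The case $\zeta=0$ is called the Massart generalized linear model, and the model is said to be misspecified if $\zeta>0$. The role of $\eta$ is taken by
$$\eta_\sigma=E\big[1-\sigma(|\alpha_0^TX|)\big]/2,$$
which is the Bayes risk under \eqref{eq:glm}. For a Lipschitz link, which need not be known, \citet{CKMY20} reach the error $\eta_\sigma+O(\zeta)+\eps$ with a polynomial number of observations.

To our knowledge, the best sample size so far is that of \citet[Theorem 2]{CKST24}. They assume a margin $\gamma$, a known link and $\zeta=0$, and find a halfspace with error $\eta_\sigma+\eps$ from $\tilde O(\gamma^{-2}\eps^{-4})$ observations. Among their open questions are the following three.
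\begin{enumerate}
\item Can $\eps^{-4}$ be replaced by $\eps^{-2}$, as for a constant noise bound?
\item Can such guarantees be obtained when the link is unknown?
\item Can they be obtained in the misspecified model?
\end{enumerate}
Methods for an unknown monotone link, such as the Isotron of \citet{KS09}, do not apply directly. They use the fact that $E(Y|X)$ is a function of $\alpha_0^TX$, and this is false under \eqref{eq:mglm}.

\subsection{Contents of the paper}

We answer the three questions positively and simultaneously. Without being given $\sigma$ or $\zeta$, our method reaches the error $\eta_\sigma+\zeta+\eps$ from $O(\gamma^{-2}\eps^{-2}\log(1/\eps))$ observations. For $\zeta=0$ it can be made to return a halfspace through the origin. In high dimension, every method needs the order of $\gamma^{-2}\eps^{-2}$ observations for some links, even if it knows the link and has unlimited running time.

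Our approach resembles an idea in the analysis of least squares in the monotone single index model by \citet{BDJ19}. They bound the complexity of the bundled functions $\Psi(\alpha^T\cdot)$ without any smoothness of $\Psi$. What replaces smoothness is that the increments of a monotone function telescope, so that only its range enters the bound. Least squares is not appropriate under \eqref{eq:mglm}, and we use another bundling of index and link. To each level $p$ we attach the vector $\alpha_0/\sigma^{-1}(p)$. Classification becomes a concave problem in this family of vectors. Learning the vectors separately, at $1/\eps$ levels, would cost a factor $1/\eps$ in the sample size. But their increments telescope to at most $1/\gamma$, and this reduces the cost to $\log(1/\eps)$. We also use the observation in the same paper that an index matters only through the ordering it induces.

Several other ingredients are borrowed. At a single level, our criterion is the leaky ReLU of \citet{DGT19}, up to an affine change. Our weights play the role of the inverse margin weights of \citet{CKMY20}, \citet{DZ24} and \citet{CKST24}. The inverse link also appears in the analysis of \citet{KS09}. Mixing two adjacent levels is a device from calibrated forecasting, see \citet{Foster99}.

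Section \ref{sec:main} defines the classifier. Section \ref{sec:alt} gives two alternatives, one that returns a halfspace and one for very small margins. Section \ref{sec:rate} contains the assumptions, the main result (Theorem \ref{thm:main}) and the lower bound. The guarantees for the alternatives are in Section \ref{sec:altrate}. The main result is proved in Section \ref{sec:proof} and the remaining ones in Section \ref{sec:add}.

\section{Construction of the classifier}\label{sec:main}

We work sequentially, over a known number $T\ge2$ of rounds. In round $t$, nature chooses a covariate $X_t$ and a number $\mu_t\in[-1,1]$, both of which may depend on all earlier rounds. The learner chooses a function $h_t$ with values in $[-1,1]$. To do so it uses the past observations and possibly fresh randomness, which is independent of $(X_t,\mu_t)$. Let $\mc F_t$ be the $\sigma$-field generated by everything up to this point. Given $\mc F_t$, the label $Y_t\in\{-1,1\}$ and the prediction $\hat Y_t\in\{-1,1\}$ are independent, with means $\mu_t$ and $h_t(X_t)$. Thus
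\begin{equation}\label{eq:mistake}
P(\hat Y_t\neq Y_t\,|\,\mc F_t)=\{1-\mu_th_t(X_t)\}/2 .
\end{equation}
The learner observes $(X_t,Y_t)$ but not $\mu_t$. An i.i.d.\ sample is a special case, with $\mu_t=E(Y_t|X_t)$.

Fix an integer $K\ge1$ and the levels $p_k=k/K$, $k=0,\dots,K$. The learner keeps one linear predictor for each level, and combines them by the following rule.

\medskip\noindent\textbf{Mixing rule.}
Let $u_k$ and $a_k\ge|u_k|$, $k=0,\dots,K$, be real numbers with $u_K=a_K=0$. Let $j$ be the smallest index with $a_j\le1$. If $j=0$, put $\theta_0=1$. Otherwise put
$$\theta_{j-1}=\frac{1-a_j}{a_{j-1}-a_j},\qquad \theta_j=1-\theta_{j-1}.$$
All the other $\theta_k$ are zero. The output is $h=\sum_k\theta_ku_k$.

\medskip
Lemma \ref{lem:mix} below shows that $|h|\le 1$. Let $\Pi_r$ denote the projection onto the centered Euclidean ball of radius $r$. The only inputs of the algorithm are $T$ and a number $\gamma\in(0,1]$.

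\medskip\noindent\textbf{Algorithm A.}
Put $K=\max\{2,\lceil\gamma\sqrt T\rceil\}$. Start with $b_l=0\in\RR^d$ and $\pi_l=1/K$ for $l=0,\dots,K-1$. In round $t$:
\begin{enumerate}
\item Put $w_k=\gamma^{-1}\sum_{l=k}^{K-1}\pi_lb_l$ for $k<K$, and $w_K=0$.
\item Let $h_t(x)$ be the output of the mixing rule for $u_k=w_k^Tx$ and $a_k=|u_k|$. Let $\theta_{t,k}$ be the weights obtained at $x=X_t$.
\item After observing $Y_t$, compute for $l=0,\dots,K-1$
$$g_{t,l}=\sum_{k=0}^l\theta_{t,k}\{Y_t-p_k\sign(w_k^TX_t)\}X_t .$$
\item Multiply each $\pi_l$ by $\exp\{\sqrt{\log K/(2T)}\;g_{t,l}^Tb_l\}$ and normalize the $\pi_l$ to sum to one. Then replace each $b_l$ by $\Pi_1(b_l+g_{t,l}/(2\sqrt T))$.
\end{enumerate}
A round takes $O(dK)$ arithmetic operations.

The algorithm can be read as an ascent method. For $W=(w_0,\dots,w_K)$ with $w_K=0$, define
\begin{equation}\label{eq:G}
G_t(W)=\sum_{k=0}^K\theta_{t,k}\big\{Y_t\,w_k^TX_t+p_k(1-|w_k^TX_t|)\big\}.
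\end{equation}
The weights $\theta_{t,k}$ are those computed in round $t$ and do not vary with the argument $W$. Hence $G_t$ is concave. The vectors $g_{t,l}$ form a supergradient with respect to the increments $w_l-w_{l+1}$.

\section{Alternative classifiers}\label{sec:alt}

\subsection{Halfspace classifiers}

The functions $h_t$ above are not linear classifiers. To obtain one, we let Algorithm A teach a single index vector. This is a sequential version of the distillation technique of \citet{CKMY20}. There are two variants, which we call affine and homogeneous.

\medskip\noindent\textbf{Algorithm B.}
Start with $\tilde\alpha_1=0$ and a copy of Algorithm A, whose current function is denoted by $h_t$. In round $t$:
\begin{enumerate}
\item Predict with $\tilde h_t(x)=\max\{-1,\min\{1,\tilde\alpha_t^Tx\}\}$ in the affine variant, and with $\tilde h_t(x)=\sign(\tilde\alpha_t^Tx)$ in the homogeneous variant. Put $\tilde u_t=\tilde\alpha_t^TX_t$.
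\item If $|\tilde u_t|\ge1$, put $\omega_t=\{1-h_t(X_t)\sign(\tilde u_t)\}/|\tilde u_t|$ and update Algorithm A with $(X_t,Y_t)$.
\item If $|\tilde u_t|<1$, leave Algorithm A unchanged. Put $\omega_t=1$ in the affine variant and $\omega_t=2$ in the homogeneous variant.
\item Put $\tilde\alpha_{t+1}=\Pi_{1/\gamma}\big(\tilde\alpha_t+\omega_tY_tX_t/(2\gamma\sqrt T)\big)$.
\end{enumerate}
In the affine variant, the prediction can be drawn as $\sign(\tilde\alpha_t^TX_t-\xi)$ with $\xi$ uniform on $[-1,1]$. So both variants predict with halfspaces.

\subsection{The exponentially weighted classifier}

When $\gamma$ is very small, we replace gradient steps by exponential weights and compute these by log-concave sampling, as \citet{KV02} do for portfolios. Put $D=d\log(4T/\gamma)$. We use a convex body $\mc C\subset\RR^N$ and a linear map $b\mapsto W(b)=(w_0(b),\dots,w_K(b))$ with $w_K(b)=0$.
\begin{itemize}
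\item If the link is unknown, let $K=\lceil(T/D)^{1/3}\rceil$ and $N=dK$. The body $\mc C$ is the product of $K$ unit balls of $\RR^d$, and $w_k(b)=b_k/\gamma$ for $b=(b_0,\dots,b_{K-1})$.
\item If the link is known, let $K=T$ and $N=d$. The body $\mc C$ is the unit ball, and $w_k(b)=b/c_k$, where the values $c_k$ of the inverse link are given in \eqref{eq:ck} below.
\end{itemize}

\noindent\textbf{Algorithm C.}
Put $\lambda=\lambda_0\min\{1,(N\log(4T/\gamma)/T)^{1/2}\}$ and $M=\lceil C_1T^5\rceil$, where $\lambda_0$ and $C_1$ are absolute constants fixed in Section \ref{sec:proofC}. In round $t$:
\begin{enumerate}
\item Draw $M$ independent points from the distribution $\nu_t$ on $\mc C$ whose density is proportional to $\exp\{\lambda\sum_{s<t}G_s(W(b))\}$.
\item Let $u_k(x)$ and $a_k(x)$ be the averages of $w_k(b)^Tx$ and $|w_k(b)^Tx|$ over these points. Let $h_t(x)$ be the output of the mixing rule.
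\item After observing $Y_t$, define $G_t$ by \eqref{eq:G}, with the weights obtained at $x=X_t$.
\end{enumerate}

\section{Convergence of the classification error}\label{sec:rate}

We assume that there are a fixed unit vector $\alpha_0$ and a fixed non-decreasing function $\Psi_0:[0,1]\to[-1,1]$, both unknown, with the following properties.
\begin{itemize}
\item[(A1).] For all $t$, almost surely, $\|X_t\|\le1$ and $\mu_t\sign(\alpha_0^TX_t)\ge\Psi_0(|\alpha_0^TX_t|)$.
\item[(A2).] $\Psi_0(s)\le0$ for all $s<\gamma$.
\end{itemize}
We write $\psi_t=\Psi_0(|\alpha_0^TX_t|)$ and $\eta_t=(1-\psi_t)/2$. In the i.i.d.\ case we put $\bar\eta=E\eta_1$, and $\err(f)=P(f(X)\ne Y)$ for a classifier $f$ and a new observation $(X,Y)$.

Assumption (A1) says that the true halfspace is wrong in round $t$ with probability at most $\eta_t$. Negative values of $\Psi_0$ are allowed, so this probability may exceed $1/2$. Model \eqref{eq:mglm} corresponds to $\Psi_0=\max\{\sigma-2\zeta,-1\}$, and then $\bar\eta\le\eta_\sigma+\zeta$.

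Assumption (A2) is weaker than a margin assumption. If no covariate has $|\alpha_0^TX_t|<\gamma$, we can redefine $\Psi_0$ as $-1$ on $[0,\gamma)$ without changing any $\psi_t$.

\begin{theorem}\label{thm:main}
Under (A1) and (A2), the predictions of Algorithm A satisfy
$$E\sum_{t=1}^T\big(1_{\{\hat Y_t\ne Y_t\}}-\eta_t\big)\le\frac{4\sqrt{T\log K}}{\gamma},\qquad K=\max\{2,\lceil\gamma\sqrt T\rceil\}.$$
\end{theorem}

\begin{cor}\label{cor:batch}
Suppose that the observations are i.i.d.\ and satisfy (A1) and (A2). For $\eps,\delta\in(0,1/2]$, one can compute from
\begin{equation}\label{eq:n}
n=O\left(\frac{\log(1/\eps)\log(1/\delta)}{\gamma^2\eps^2}\right)
\end{equation}
observations, in time polynomial in $n$ and $d$, a classifier $\hat f$ such that $\err(\hat f)\le\bar\eta+\eps$ with probability at least $1-\delta$.
\end{cor}

The implied constant is absolute. In model \eqref{eq:mglm} with margin $\gamma$, the error is thus at most $\eta_\sigma+\zeta+\eps$. The next bound is of a classical type, see \citet{MN06}. We include it to show that, for fixed $\delta$ and $d\ge\gamma^{-2}$, only the factor $\log(1/\eps)$ in \eqref{eq:n} could be improved.

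\begin{prop}\label{prop:lower}
Let $\eps\le1/16$ and $\Psi_0=8\eps1_{[\gamma,1]}$. Suppose that a method based on $n$ i.i.d.\ observations reaches the error $\bar\eta+\eps$ with probability at least $3/4$ whenever (A1) holds with this $\Psi_0$ and with margin $\gamma$. Then $n\ge\min\{d,\lfloor\gamma^{-2}\rfloor\}/(3200\,\eps^2)$.
\end{prop}

\begin{rem}
No margin is needed if the link in \eqref{eq:mglm} is $L$-Lipschitz, with $L\geq 1$. Assumptions (A1) and (A2) then hold with $\Psi_0=\max\{\sigma-2\zeta-\eps,-1\}$ and $\gamma=\min\{1,(2\zeta+\eps)/L\}$. For $\zeta\le 1/2$, Corollary \ref{cor:batch} gives the error $\eta_\sigma+\zeta+3\eps/2$ from $\tilde O(L^2\eps^{-2}(\zeta+\eps)^{-2})$ observations.
\end{rem}

\section{Convergence of the alternative classifiers}\label{sec:altrate}

Put $\psi_t^-=\max\{-\psi_t,0\}$. For the homogeneous variant of Algorithm B we need one more assumption. It holds in model \eqref{eq:mglm} with margin $\gamma$ and $\zeta=0$.
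\begin{itemize}
\item[(A3).] For all $t$, almost surely, $|\alpha_0^TX_t|\ge\gamma$ and $\psi_t\ge0$.
\end{itemize}

\begin{theorem}\label{thm:proper}
Assume (A1) and (A2).
\begin{enumerate}
\item The affine variant of Algorithm B satisfies
$$E\sum_{t=1}^T\big(1_{\{\hat Y_t\ne Y_t\}}-\eta_t-\psi_t^-\big)\le\frac{5\sqrt{T\log K}}\gamma .$$
In the i.i.d.\ case, the sample size \eqref{eq:n} suffices to compute in polynomial time a classifier $\sign(\hat\alpha^Tx-\hat\xi)$ whose error is at most $\bar\eta+E\psi_1^-+\eps$, with probability at least $1-\delta$.
\item If (A3) also holds, the same is true for the homogeneous variant, with $\psi_t^-=0$ and $\hat\xi=0$.
\end{enumerate}
\end{theorem}

Part 2 has the same conclusion as Theorem 2 of \citet{CKST24}, with $\eps^{-2}$ in place of $\eps^{-4}$ and with an unknown link. In the misspecified model with a margin, Part 1 gives an affine halfspace with error at most $\eta_\sigma+3\zeta+\eps$.

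\begin{theorem}\label{thm:log}
Assume (A1) and (A2), and recall that $D=d\log(4T/\gamma)$. Algorithm C can be implemented in time polynomial in $d$, $T$ and $\log(1/\gamma)$ so that, for an absolute constant $C$,
$$E\sum_{t=1}^T\big(1_{\{\hat Y_t\ne Y_t\}}-\eta_t\big)\le
\begin{cases}CD^{1/3}T^{2/3}&\text{if the link is unknown,}\\ C(DT)^{1/2}&\text{if the link is known.}\end{cases}$$
In the i.i.d.\ case, the error $\bar\eta+\eps$ is reached with probability at least $1-\delta$, in polynomial time, from $O(d\eps^{-r}\log(d/(\gamma\eps))\log(1/\delta))$ observations. Here $r=3$ if the link is unknown and $r=2$ if it is known.
\end{theorem}

We do not know whether $r=2$ is possible here for an unknown link. Since $\gamma$ enters only through its logarithm, covariates of finite precision require neither a margin nor a regular link.

\begin{cor}\label{cor:bits}
Let the observations be i.i.d., with $X\in\mathbb Z^d$ and $\|X\|_\infty\le2^B$ for a known $B\ge1$. Assume \eqref{eq:mglm} with an arbitrary unknown link that is odd and non-decreasing. Then the error $\eta_\sigma+\zeta+\eps$ is reached with probability at least $1-\delta$, in polynomial time, from $\tilde O(d^2B\eps^{-3}\log(1/\delta))$ observations.
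\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The main steps of the proof}

Define, with the conventions $\inf\emptyset=\infty$ and $1/\infty=0$,
\begin{equation}\label{eq:ck}
c_k=\inf\{s\in[0,1]:\Psi_0(s)>p_k\},\qquad w_k^0=\alpha_0/c_k,\qquad W^0=(w_0^0,\dots,w_K^0).
\end{equation}
By (A2) and since $\Psi_0\le1$, we have $\gamma\le c_0\le\dots\le c_K=\infty$. In particular $w^0_K=0$ and
\begin{equation}\label{eq:tv}
\sum_{l=0}^{K-1}\|w_l^0-w_{l+1}^0\|=\sum_{l=0}^{K-1}\Big(\frac1{c_l}-\frac1{c_{l+1}}\Big)=\frac1{c_0}\le\frac1\gamma .
\end{equation}

The proof has three steps. The first shows that the expected gain of $W^0$ is at least $\psi_t$, whichever levels the learner selects.

\begin{lemma}\label{lem:basic}
Under (A1) and (A2), for all $t$ and $k$,
$$\mu_t\,(w_k^0)^TX_t+p_k\big(1-|(w_k^0)^TX_t|\big)\ge\psi_t .$$
Consequently, $E[G_t(W^0)|\mc F_t]\ge\psi_t$ for any $\mc F_t$-measurable probability weights $\theta_{t,k}$.
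\end{lemma}

The second step shows that the levels selected by the mixing rule make the gain of the learner nearly equal to $Y_th_t(X_t)$.

\begin{lemma}\label{lem:mix}
The mixing rule produces a probability vector $\theta$ with
$$|h|\le\sum_k\theta_ka_k\le1\qquad\text{and}\qquad 0\le\sum_k\theta_kp_k(1-a_k)\le1/K .$$
\end{lemma}

The third step compares the two gains, and it is here that \eqref{eq:tv} is used. For later purposes we allow rounds to be skipped. A \emph{selection} is a sequence of $\mc F_t$-measurable variables $I_t\in\{0,1\}$. An algorithm is run \emph{along the selection} if it is updated only in the rounds with $I_t=1$.

\begin{lemma}\label{lem:regret}
Assume (A1) and (A2), and run Algorithm A along a selection. Let $W_t$ be the family of vectors in its Step 1. Then, almost surely,
$$\sum_{t=1}^TI_t\{G_t(W^0)-G_t(W_t)\}\le\gamma^{-1}\big(2\sqrt T+\sqrt{8T\log K}\big).$$
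\end{lemma}

Together, the lemmas give a statement slightly stronger than the theorem.

\begin{prop}\label{prop:sel}
Under (A1) and (A2), Algorithm A run along any selection satisfies
$$E\sum_{t=1}^TI_t\{\psi_t-\mu_th_t(X_t)\}\le7\gamma^{-1}\sqrt{T\log K}.$$
\end{prop}

\subsection{Regret bounds}

We use two standard facts. Both are deterministic and hold for any sequence of at most $T$ rounds.

The first is due to \citet{Zinkevich03}. Let $\|g_t\|\le2$, $b_1=0$ and $b_{t+1}=\Pi_r(b_t+\kappa g_t)$ with $\kappa=r/(2\sqrt T)$. Then
\begin{equation}\label{eq:ogd}
\sum_tg_t^T(b-b_t)\le\frac{r^2}{2\kappa}+2\kappa T=2r\sqrt T\qquad\text{whenever }\|b\|\le r .
\end{equation}
This follows by summing the inequalities $\|b_{t+1}-b\|^2\le\|b_t-b\|^2-2\kappa g_t^T(b-b_t)+4\kappa^2$.

The second is Theorem 2.2 of \citet{CBL06}, after rescaling. Let $e_{t,l}\in[-2,2]$ for $l=0,\dots,K-1$. Let $\pi_{t,l}$ be the probability weights proportional to $\exp(\kappa\sum_{s<t}e_{s,l})$, with $\kappa=\sqrt{\log K/(2T)}$. Then
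\begin{equation}\label{eq:hedge}
\max_l\sum_te_{t,l}-\sum_t\sum_l\pi_{t,l}e_{t,l}\le\frac{\log K}\kappa+2\kappa T=\sqrt{8T\log K}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:basic}}

Put $s=|\alpha_0^TX_t|$. If $s<c_k$, then $\Psi_0(s)\le p_k$ by the definition of $c_k$. If $s>c_k$, then $\Psi_0(s)>p_k$ by monotonicity. Hence $(\psi_t-p_k)(s/c_k-1)\ge0$ in all cases. By (A1), the left-hand side in the lemma is at least
$$\psi_t\frac s{c_k}+p_k\Big(1-\frac s{c_k}\Big)=\psi_t+(\psi_t-p_k)\Big(\frac s{c_k}-1\Big)\ge\psi_t .$$
For the second assertion, average over $k$ and use $E[Y_t|\mc F_t]=\mu_t$. \qed

\subsection{Proof of Lemma \ref{lem:mix}}

The bound $|h|\le\sum_k\theta_ka_k$ holds because $|u_k|\le a_k$. If $j=0$, the other claims follow from $a_0\le1$ and $p_0=0$. If $j\ge1$, then $a_{j-1}>1\ge a_j$. Thus $\theta_{j-1}\in[0,1)$ and $\sum_k\theta_ka_k=1$. It follows that
$$\sum_k\theta_kp_k(1-a_k)=\sum_k\theta_k(p_k-p_{j-1})(1-a_k)=\frac{\theta_j(1-a_j)}K\in[0,1/K].$$
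\qed

\subsection{Proof of Lemma \ref{lem:regret}}

All sums over $t$ are restricted to the rounds with $I_t=1$. Write $b_{t,l}$, $\pi_{t,l}$ and $w_{t,k}$ for the values at the start of round $t$. By \eqref{eq:tv}, there are a probability vector $(\rho_l)$ and a vector $b^0$ with $\|b^0\|\le1$ such that
$$w_l^0-w_{l+1}^0=\gamma^{-1}\rho_lb^0,\qquad l=0,\dots,K-1.$$
Indeed, take $b^0=\gamma\alpha_0/c_0$ and $\rho_l=c_0(1/c_l-1/c_{l+1})$. If $c_0=\infty$, then $b^0=0$ and any $(\rho_l)$ will do.

Since $|u'|-|u|\ge\sign(u)(u'-u)$ for all real $u$ and $u'$,
\begin{align*}
G_t(W^0)-G_t(W_t)&\le\sum_{k=0}^{K-1}\theta_{t,k}\{Y_t-p_k\sign(w_{t,k}^TX_t)\}X_t^T(w_k^0-w_{t,k})\\
&=\gamma^{-1}\sum_{l=0}^{K-1}g_{t,l}^T(\rho_lb^0-\pi_{t,l}b_{t,l}).
\end{align*}
For the equality, we wrote $w_k^0-w_{t,k}=\gamma^{-1}\sum_{l\ge k}(\rho_lb^0-\pi_{t,l}b_{t,l})$ and exchanged the sums.

We have $\|g_{t,l}\|\le2$, so $e_{t,l}=g_{t,l}^Tb_{t,l}$ belongs to $[-2,2]$. Applying \eqref{eq:ogd} with $r=1$ for each $l$, and then \eqref{eq:hedge}, we obtain
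$$\sum_l\rho_l\sum_tg_{t,l}^Tb^0\le\max_l\sum_te_{t,l}+2\sqrt T\le\sum_t\sum_l\pi_{t,l}e_{t,l}+\sqrt{8T\log K}+2\sqrt T .$$
The lemma follows from the last two displays. \qed

\subsection{Proof of Proposition \ref{prop:sel} and Theorem \ref{thm:main}}

Lemma \ref{lem:mix} gives $G_t(W_t)\le Y_th_t(X_t)+1/K$. The variables $I_t$, $\theta_{t,k}$ and $h_t(X_t)$ are $\mc F_t$-measurable. Hence, by Lemmas \ref{lem:basic} and \ref{lem:regret},
\begin{align*}
E\sum_tI_t\{\psi_t-\mu_th_t(X_t)\}&\le E\sum_tI_t\{G_t(W^0)-Y_th_t(X_t)\}\\
&\le\gamma^{-1}\big(2\sqrt T+\sqrt{8T\log K}\big)+T/K .
\end{align*}
We have $T/K\le\sqrt T/\gamma$, and $3+\sqrt{8\log K}\le7\sqrt{\log K}$ because $K\ge2$. This proves the proposition. The theorem follows by taking $I_t=1$ for all $t$ and using \eqref{eq:mistake}. \qed

\section{Additional proofs}\label{sec:add}

\subsection{Proof of Corollary \ref{cor:batch}}

A classifier can have an error well below $\bar\eta$, so Markov's inequality does not apply to the excess error. We stop at the first good classifier instead.

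\begin{lemma}\label{lem:batch}
Let the observations be i.i.d., let $\phi$ be a bounded function, and put $\eta^*=\{1-E\phi(X)\}/2$. Suppose that a sequential algorithm satisfies
$$E\sum_{t=1}^TI_t\{\phi(X_t)-\mu_th_t(X_t)\}\le\eps T/2$$
along every selection. Then $\lceil\log_2(2/\delta)\rceil$ independent runs and $O(\eps^{-2}\log(T/(\eps\delta)))$ further observations suffice to find, with probability at least $1-\delta$, a classifier with error at most $\eta^*+\eps$. It has the form $\sign(h_t(x)-\xi)$, where $\xi\in(-1,1)$ and $h_t$ comes from one of the runs.
\end{lemma}

\begin{proof}
Let $R_t=\{1-E[Yh_t(X)\,|\,h_t]\}/2$, where $(X,Y)$ is a new observation. Let $I_t$ be the indicator that $R_s>\eta^*+\eps/2$ for all $s\le t$. This is a selection, and the run along it agrees with the ordinary run until $I_t$ first vanishes. The pair $(I_t,h_t)$ is independent of $X_t$. Therefore
$$\eps T/2\ge\sum_{t=1}^T2E[I_t(R_t-\eta^*)]\ge\eps T\,P(I_T=1).$$
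Thus each run contains, with probability at least $1/2$, a function with $R_t\le\eta^*+\eps/2$. Some run does so with probability at least $1-\delta/2$.

Put $m=\lceil4/\eps\rceil$ and $\xi_i=-1+(2i-1)/m$ for $i=1,\dots,m$. For $h\in[-1,1]$, the average of $\sign(h-\xi_i)$ over $i$ is within $1/m$ of $h$. So one of the classifiers $\sign(h_t(x)-\xi_i)$ has error at most $R_t+\eps/8$. By Hoeffding's inequality, the further observations estimate the errors of all these classifiers, from all runs, to within $\eps/8$ with probability at least $1-\delta/2$. The classifier with the smallest estimate then has error at most $\eta^*+7\eps/8$.
\end{proof}

Take $T=\lceil C\gamma^{-2}\eps^{-2}\log(1/\eps)\rceil$. Then $\log K=O(\log C+\log(1/\eps))$, so that
\begin{equation}\label{eq:T}
10\gamma^{-1}\sqrt{T\log K}\le\eps T/2
\end{equation}
for a large enough absolute constant $C$. The corollary follows from Proposition \ref{prop:sel} and Lemma \ref{lem:batch} with $\phi(x)=\Psi_0(|\alpha_0^Tx|)$. \qed

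\subsection{Proof of Proposition \ref{prop:lower}}

Put $m=\min\{d,\lfloor\gamma^{-2}\rfloor\}$ and $\beta=8\eps\le1/2$. Let $X$ be uniform on the first $m$ coordinate vectors. For $\tau\in\{-1,1\}^m$, let $\alpha_0$ be $\tau/\sqrt m$ completed by zeros, and let $E(Y|X)=\beta\sign(\alpha_0^TX)$. The margin is at least $\gamma$. The error of a classifier equals $\bar\eta+\beta H$, where $H$ is the fraction of the $m$ points at which it disagrees with $\tau$. The assumed guarantee therefore gives $EH\le1/8+1/4<2/5$ for every $\tau$.

If $\tau$ and $\tau'$ differ in one coordinate, the Kullback--Leibler divergence between the two laws of the sample is
$$\frac{n\beta}m\log\frac{1+\beta}{1-\beta}\le\frac{4n\beta^2}m .$$
Suppose that $n\le m/(50\beta^2)$. By Pinsker's inequality, the total variation distance between these laws is at most $1/5$. For $\tau$ drawn uniformly, each coordinate is then guessed wrongly with probability at least $2/5$. This contradicts $EH<2/5$. \qed

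\subsection{Proof of Theorem \ref{thm:proper}}

Run Algorithm B along a selection $(I_t)$. Put $\alpha^*=w_0^0$ for the affine variant and $\alpha^*=\alpha_0/\gamma$ for the homogeneous variant, and let $u_t^*=X_t^T\alpha^*$. In both cases $\|\alpha^*\|\le1/\gamma$ and
\begin{equation}\label{eq:star}
\mu_tu_t^*\ge\psi_t .
\end{equation}
In the first case this is Lemma \ref{lem:basic} with $k=0$. In the second, (A1) and (A3) give the stronger bound $\mu_tu_t^*\ge|\mu_t|\ge\psi_t$. We claim that
\begin{equation}\label{eq:distill}
\psi_t-2\psi_t^--\mu_t\tilde h_t(X_t)\le\omega_t\mu_t(u_t^*-\tilde u_t)+1_{\{|\tilde u_t|\ge1\}}\{\psi_t-\mu_th_t(X_t)\}.
\end{equation}

Suppose first that $|\tilde u_t|\ge1$. Then $\tilde h_t(X_t)=\sign(\tilde u_t)$ and $\omega_t\tilde u_t=\tilde h_t(X_t)-h_t(X_t)$. The right-hand side of \eqref{eq:distill} equals $\omega_t\mu_tu_t^*+\psi_t-\mu_t\tilde h_t(X_t)$. Since $0\le\omega_t\le2$, inequality \eqref{eq:star} gives $\omega_t\mu_tu_t^*\ge-2\psi_t^-$, as required.

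Suppose next that $|\tilde u_t|<1$. In the affine variant, $\omega_t=1$ and $\tilde h_t(X_t)=\tilde u_t$, so \eqref{eq:distill} follows from \eqref{eq:star}. In the homogeneous variant, the right-hand side is at least $2(|\mu_t|-\mu_t\tilde u_t)\geq 0$. If $\mu_t\sign(\tilde u_t)\ge0$, the left-hand side is $\psi_t-|\mu_t|\le0$. Otherwise the left-hand side is $\psi_t+|\mu_t|\le2|\mu_t|$, while $\mu_t\tilde u_t\le0$. This proves \eqref{eq:distill}.

Multiply \eqref{eq:distill} by $I_t$, sum over $t$ and take expectations. Since $\omega_t$ is $\mc F_t$-measurable, we may replace $\mu_t$ by $Y_t$ in the first term on the right. By \eqref{eq:ogd} with $r=1/\gamma$, this term contributes at most $2\sqrt T/\gamma$. The copy of Algorithm A runs along the selection $I_t1_{\{|\tilde u_t|\ge1\}}$, so Proposition \ref{prop:sel} bounds the second term. Hence
$$E\sum_tI_t\{\psi_t-2\psi_t^--\mu_t\tilde h_t(X_t)\}\le10\gamma^{-1}\sqrt{T\log K}.$$
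The sequential bound follows from \eqref{eq:mistake}. In the i.i.d.\ case, use \eqref{eq:T} and Lemma \ref{lem:batch} with $\phi(X_t)=\psi_t-2\psi_t^-$. For $|\xi|<1$, the classifier $\sign(\tilde h_t(x)-\xi)$ equals $\sign(\tilde\alpha_t^Tx-\xi)$ in the affine variant and $\sign(\tilde\alpha_t^Tx)$ in the homogeneous variant. \qed

\subsection{Proof of Theorem \ref{thm:log}}\label{sec:proofC}

We use the following consequence of the lemma of \citet{Borell74}. There is an absolute constant $C_0\ge1$ such that, for any log-concave probability measure $\nu$, any seminorm $A$ and any $a>0$ with $\int A\,d\nu\le a$,
\begin{equation}\label{eq:borell}
\int\exp\{A/(C_0a)\}\,d\nu\le2,\qquad\text{and hence}\qquad\int A^2d\nu\le2C_0^2a^2 .
\end{equation}
Put $\lambda_0=1/(8C_0)$ and $\Lambda=N\log(4T/\gamma)$. We will show that, along any selection,
\begin{equation}\label{eq:C}
E\sum_tI_t\{\psi_t-\mu_th_t(X_t)\}\le C\sqrt{\Lambda T}+T/K ,
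\end{equation}
where $C$ denotes an absolute constant that may change from line to line. The left-hand side is at most $2T$, so we may assume that $\Lambda\le T$. We first suppose that the sampling is exact.

\medskip\noindent\emph{Accuracy of the averages.}
Each $\nu_t$ is log-concave, because the functions $G_s$ are concave. Let $\bar u_k$ and $\bar a_k$ be the means of $w_k(b)^TX_t$ and $|w_k(b)^TX_t|$ under $\nu_t$. Call round $t$ accurate if, for all $k$,
$$|u_k(X_t)-\bar u_k|\le\bar a_k/T\qquad\text{and}\qquad|a_k(X_t)-\bar a_k|\le\bar a_k/T .$$
The sampled points are independent of $X_t$ given the past. By \eqref{eq:borell} and Chebyshev's inequality, a round fails to be accurate with probability at most $4C_0^2KT^2/M$. Since $K\le T$, this is at most $T^{-2}$ if $C_1=4C_0^2$. Let $J_t$ be the indicator that rounds $1,\dots,t$ are all accurate. It is $\mc F_t$-measurable, and $P(J_T=0)\le1/T$.

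\medskip\noindent\emph{One round.}
In an accurate round, $\bar a_k\le2a_k(X_t)$. By Lemma \ref{lem:mix}, the seminorm $A(b)=\sum_k\theta_{t,k}|w_k(b)^TX_t|$ then satisfies $\int A\,d\nu_t\le2$. The same lemma gives
$$\int G_t(W(b))\,d\nu_t(b)=\sum_k\theta_{t,k}\{Y_t\bar u_k+p_k(1-\bar a_k)\}\le Y_th_t(X_t)+\frac1K+\frac4T .$$
Moreover, $|G_t(W(b))|\le1+2A(b)$, and $e^x\le1+x+x^2e^{|x|}$ for all real $x$. Since $\lambda\le\lambda_0$, it follows from \eqref{eq:borell} with $a=2$ that
\begin{equation}\label{eq:oneround}
\log\int e^{\lambda G_t(W(b))}d\nu_t(b)\le\lambda\Big\{Y_th_t(X_t)+\frac1K+\frac4T\Big\}+C\lambda^2 .
\end{equation}

\noindent\emph{All rounds.}
Put $S(b)=\sum_tI_tJ_tG_t(W(b))$, and let $Z$ be the average of $e^{\lambda S}$ over $\mc C$. The rounds with $I_tJ_t=1$ form an initial segment of the rounds in which the algorithm is updated. Summed over these rounds, the left-hand sides of \eqref{eq:oneround} therefore telescope, and
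$$\log Z\le\lambda\sum_tI_tJ_tY_th_t(X_t)+\lambda T/K+4\lambda+C\lambda^2T .$$

For both choices of $\mc C$, there is a point $b^*\in\mc C$ with $W(b^*)=W^0$, and $\|w_k(b)\|\le1/\gamma$ on $\mc C$. Put $\kappa=\gamma/(4T)$. The set $(1-\kappa)b^*+\kappa\mc C$ occupies a fraction $\kappa^N=e^{-\Lambda}$ of the volume of $\mc C$. On this set $\|w_k(b)-w_k^0\|\le2\kappa/\gamma$ for all $k$, so that $|S(b)-S(b^*)|\le4\kappa T/\gamma=1$. Hence
$$\log Z\ge\lambda S(b^*)-\lambda-\Lambda .$$
Comparing the two bounds, with $\lambda=\lambda_0\sqrt{\Lambda/T}$, we find
$$\sum_tI_tJ_t\{G_t(W^0)-Y_th_t(X_t)\}\le\Lambda/\lambda+C\lambda T+T/K+5\le C\sqrt{\Lambda T}+T/K .$$
Now take expectations and apply Lemma \ref{lem:basic}. The rounds with $J_t=0$ contribute at most $2T\,P(J_T=0)\le2$ to the left-hand side of \eqref{eq:C}. This proves \eqref{eq:C}.

\medskip\noindent\emph{Computation.}
Let $f$ be a concave, $L$-Lipschitz function on a product of unit balls in $\RR^N$, given by an evaluation oracle. The density proportional to $e^f$ can be sampled to within total variation distance $\delta'$ in time polynomial in $N$, $\log(2+L)$ and $1/\delta'$. One finds a near maximizer of $f$ by the ellipsoid method and applies the rounding and sampling algorithms of \citet{LV06}. Here $L\le2T/\gamma$, and we take $\delta'=1/(MT^2)$. The whole run is then within total variation distance $1/T$ of an exact run. This changes the left-hand side of \eqref{eq:C} by at most $4$.

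\medskip\noindent\emph{Conclusion.}
For a known link, $\Lambda=D$ and $K=T$, so the right-hand side of \eqref{eq:C} is $O(\sqrt{DT})$. For an unknown link, $\Lambda=KD$ and $K=\lceil(T/D)^{1/3}\rceil$. The right-hand side is then $O(D^{1/3}T^{2/3})$ if $D\le T$, and the trivial bound $2T$ suffices if $D>T$. The theorem follows from \eqref{eq:mistake} and Lemma \ref{lem:batch}. \qed

\subsection{Proof of Corollary \ref{cor:bits}}

We replace $\alpha_0$ by an index of controlled size that induces the same ordering. Let $\mc X$ be the set of integer vectors with $\|x\|_\infty\le2^B$. For the integer vectors $v$ with $\|v\|_\infty\le2^{B+1}$, consider the constraints
$$\alpha^Tv\ge1\ \text{ if }\alpha_0^Tv>0,\qquad\alpha^Tv=0\ \text{ if }\alpha_0^Tv=0 .$$
A multiple of $\alpha_0$ satisfies them. The constraint matrix has rank $d$, so the feasible polyhedron has a vertex $\alpha_1\neq 0$. By Cramer's rule, $\|\alpha_1\|_\infty\le d!\,2^{(B+1)d}$.

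The numbers $\alpha_1^Tv$ and $\alpha_0^Tv$ are positive, zero or negative together, for each $v$ as above. Moreover,
$$(\alpha^Tx)^2-(\alpha^Tx')^2=\alpha^T(x-x')\;\alpha^T(x+x').$$
So $\alpha_0$ and $\alpha_1$ define the same halfspace on $\mc X$, and $|\alpha_0^Tx|$ and $|\alpha_1^Tx|$ order its points in the same way, ties included.

Divide the covariates by $2^B\sqrt d$, and put $s(x)=|\alpha_1^Tx|/(\|\alpha_1\|2^B\sqrt d)$. The non-zero values of $s$ on $\mc X$ are at least $\gamma=1/(d\cdot d!\,2^{(B+1)(d+1)})$. Define
$$\Psi_0(s)=\max\big\{\max\{\sigma(|\alpha_0^Tx|)-2\zeta,-1\}:\ x\in\mc X,\ s(x)\le s\big\}.$$
This function is non-decreasing. It is non-positive on $[0,\gamma)$, because $\sigma(0)=0$. At $s(x)$ it equals $\max\{\sigma(|\alpha_0^Tx|)-2\zeta,-1\}$. Thus (A1) and (A2) hold with the index $\alpha_1/\|\alpha_1\|$, and $\bar\eta\le\eta_\sigma+\zeta$. Since $\log(1/\gamma)=O(d(B+\log d))$, the corollary follows from Theorem \ref{thm:log}. \qed

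\end{document}
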